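# Dynamical free energy and first-order trajectory transitions in soft $p$-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quenched dynamical free energy of a soft $p$-spin glass whose trajectories are biased by their activity. The result is a variational formula, proved for every $p\ge2$, every temperature and every bias $s$. For $p\ge3$, the transition at $s=0$ is first order precisely when the temperature does not exceed an explicit value $T_*$, and we give the two coexisting activities in closed form. Just above $T_*$ the transition moves to positive $s$. At low temperature there is a further first-order transition at negative $s$.

## I. Introduction

A glass can remain for very long times in regions of configuration space that differ in energy and mobility. Ensembles of trajectories expose these regions. One weights each history by $e^{-sK}$, where $K$ measures its activity, and looks for singularities of the resulting dynamical free energy $\psi(s)$. Kinetically constrained models, for example, have a first-order singularity at $s=0$ [1].

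Van Duijvendijk, Jack and van Wijland [2] carried out this programme for a soft $p$-spin glass with $p=2$. By diagonalising the couplings, they found a continuous transition at $s=0$ throughout the glass phase. They left open the case $p\ge3$, which is the one relevant to structural glasses.

Jack and Garrahan [3] then argued, assuming a separation of time scales, that metastable states make the transition first order. Using this argument and simulations of the random orthogonal model, they proposed a coexistence line that lies at $s=0$ below an onset temperature and at $s>0$ above it. Rigorous trajectory phase diagrams have since been obtained for the random energy model, under dynamics that do not depend on the disorder [4].

To our knowledge, $\psi(s)$ has not been determined for $p$-spin Langevin dynamics with $p\ge3$. There are two obstacles. The biased generator contains the squared gradient of the energy, which is not a Gaussian field. Also, the rigorous dynamical mean-field equations [5] take $N\to\infty$ at fixed time, whereas $\psi$ requires the opposite order of limits.

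In this article we prove a formula for $\psi(s)$ and use it to locate the transitions. The metastable states that appear at $s=0$ are familiar from the physics literature [6–8] and have been studied rigorously in [9]. Our method builds on several other ideas:

- Subag's observation that the Hessian has a semicircular spectrum at all configurations simultaneously [10];
- algorithms whose increments are shaped by the Hessian [10,11];
- Voiculescu's Fock representation and free Fisher information [12];
- the link between response equations and semicircular processes [13].

Section II defines the model and states the formula. Section III derives the phase diagram, and Sec. IV interprets it. The longer proofs are in the appendices.

## II. Model and formalism

### A. Spin glass model

For $x,y\in\mathbb R^N$, write $\langle x,y\rangle=x\cdot y/N$ and $\|x\|^2=\langle x,x\rangle$. The Euclidean norm is $|x|$, and $\mathrm{tr}_N=N^{-1}\mathrm{Tr}$. With independent standard Gaussian couplings, let

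$$H(\sigma)=p^{-1/2}N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p}.$$

Its covariance is $N\xi(\langle\sigma,\sigma'\rangle)$, where $\xi(x)=x^p/p$. For $u>0$ and $\beta=1/T$, the dynamics is

$$d\sigma=-\nabla U\,dt+\sqrt2\,dB,\qquad U=-\beta H+\frac{2u}{p}N\|\sigma\|^{2p}.$$

It is reversible for $\pi\propto e^{-U}$, and for $p=2$ it is the model of [2]. We write

$$r=\|\sigma\|^2,\qquad \mu=4ur^{p-1},\qquad F=\nabla U=\mu\sigma-\beta\nabla H .$$

The limiting maximum of $H/N$ on $\|\sigma\|=1$ is [14,15]

$$E_0=\mathcal E(w_0),\qquad \mathcal E(w)=\frac{w^{1/2}+(p-1)w^{-1/2}}{p}.$$

Here $w_0=1$ for $p=2$. For $p\ge3$, $w_0$ is the unique root above $p-1$ of

$$p\ln w=(w-1)(w+p-1)/w .$$

### B. Thermodynamic formalism

As in [2], the activity is $K=-\frac12\int_0^t|\sigma_v|^2dv$. Fix the couplings, start from $\pi$, and define

$$\psi_N(s)=\lim_{t\to\infty}\frac1{Nt}\ln\mathbb E\,e^{-sK}.$$

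By the Feynman–Kac formula, $N\psi_N$ is the top eigenvalue of the self-adjoint operator $\Delta-F\cdot\nabla+\frac s2|\sigma|^2$ on $L^2(\pi)$. Hence

$$N\psi_N(s)=\sup_{f\in C_c^\infty,\ \pi(f^2)=1}\pi\!\left(\tfrac s2|\sigma|^2f^2-|\nabla f|^2\right).\tag{1}$$

If $\psi_N\to\psi$, then $\chi(s)=2\psi'(s)$ is the limiting mean of $r$ in the biased ensemble, wherever the derivative exists. The mean activity per spin and unit time is $-\chi/2$. A jump in $\chi$ is a first-order transition.

### C. Trial states

Let $\mathcal K$ be a separable real Hilbert space, and form the Fock space

$$\mathcal F=\bigoplus_{j\ge0}(\mathrm{Sym}^{p-2}\mathcal K)^{\otimes j}\otimes\ell^2 .$$

The summand $j=0$ has orthonormal basis $\mathbf 1=\mathbf 1_1,\mathbf 1_2,\dots$. For $k\in\mathcal K$, define

$$L(k)v=\sqrt{p-1}\;k^{\otimes(p-2)}\otimes v,\qquad A(k)=L(k)+L(k)^*.$$

Then $L(k)^*\mathbf 1=0$ and $L(k)^*L(k')=\xi''((k,k'))$. The operator $A(k)$ represents the Hessian of $H$ at large $N$. Its derivative in the direction $y$ is written $A'(k)[y]$.

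A *trial state* $\mathsf S=(\mathcal K,D,\phi,E)$ consists of a closed, densely defined operator $D:\mathcal K\to\mathcal F$, a vector $\phi\in\mathcal K$, and a number $|E|\le E_0$. Put

$$\Omega=D^*D,\qquad k_t=e^{-t\Omega}k,\qquad m_t=e^{-t\Omega}\phi,\qquad M_t=Dm_t,\qquad m=m_\infty .$$

We require

$$\phi\in\mathrm{dom}\,\Omega,\qquad D\phi=\mathbf 1,\qquad \ker D=\mathbb Rm .$$

Set $r=\|\phi\|^2$, $\mu=4ur^{p-1}$ and $q=\|m\|^2$. Let $\hat m=m/\sqrt q$, with $\hat m=0$ if $q=0$.

The trial state defines a homogeneous polynomial of degree $p$ on $\mathcal K$,

$$h(k)=E\,(k,\hat m)^p+\int_0^\infty(Dk_t,A(k_t)Dk_t)\,dt .\tag{2}$$

Let $G=\nabla h$, and define $\zeta_t\in\mathcal K$ by $(\zeta_t,y)=(M_t,A'(m_t)[y]M_t)$. The *cost* of $\mathsf S$ is

$$W(\mathsf S)=\tfrac14\Big[\|(\mu-\Omega)\phi\|^2-2\beta\big((\mu-\Omega)\phi,G(\phi)\big)+\beta^2\gamma\Big],\tag{3}$$

where

$$\gamma=\|G(m)\|^2+2\int_0^\infty\Big[\|A(m_t)M_t\|^2+(\zeta_t,G(m_t))\Big]dt .\tag{4}$$

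All these integrals converge, because

$$\int_0^\infty\|Dk_t\|^2dt=\tfrac12\big[\|k\|^2-(k,\hat m)^2\big].\tag{5}$$

In finite dimension they are integrals of sums of exponentials.

Physically, the spins consist of a frozen part $m$ and of modes whose relaxation rates are the eigenvalues of $\Omega$. The frozen part points towards a critical point where $H/N=E$. The autocorrelation is $C(t)=(\phi,m_t)$, and $h(\phi)$ and $\gamma$ are the values of $H/N$ and $\|\nabla H\|^2$.

### D. Configuration types

A second description uses only the landscape seen from one configuration.

Let $h$ be any homogeneous polynomial of degree $p$ on $\mathcal K$ with $|h(k)|\le E_0\|k\|^p$. By Banach's theorem, its symmetric $p$-linear form also has norm at most $E_0$. Regard $G=\nabla h$ as a symmetric $(p-1)$-linear operation.

A *tree* is a formal expression built from a vector $\phi$ by repeated use of $G$. Let $\mathcal A$ be the formal linear span of the trees. We call $\mathsf X=(\mathcal K,h,\phi)$ a *type* if the values of the trees span a dense subspace of $\mathcal K$.

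Define $D:\mathcal A\to\mathcal F$ recursively by

$$D\phi=\mathbf 1,\qquad DG(Z)=A(Z)DZ,\tag{6}$$

with the second rule extended by polarisation. With $r=\|\phi\|^2$ and $F=\mu\phi-\beta G(\phi)$, the cost of the type is

$$I(\mathsf X)=\tfrac14\sup_{Z\in\mathcal A}\big[\,2(\mathbf 1,DZ)-2(F,Z)-\|Z\|^2\,\big]\ \ge0 .\tag{7}$$

We identify a type with the array of inner products of its trees, and use the product topology. Types with bounded $r$ form a compact set. Indeed, the entries are bounded, and positivity of the array and the symmetry and bound of $h$ pass to limits.

Each bracket in (7) is a polynomial in $\beta$ and finitely many entries. Thus $I$ is lower semicontinuous in $(\mathsf X,\beta)$. Taking $Z=-\phi$ gives

$$4I\ge8ur^p-2p\beta E_0r^{p/2}-r-2 .\tag{8}$$

### E. Variational formula

**Theorem 1.** *Let $p\ge2$. Almost surely, for all $\beta,u>0$ and $s\in\mathbb R$, the free energy $\psi_N(s)$ converges to*

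$$\psi(s)=\sup_{\mathsf S}\Big\{\frac s2r-W(\mathsf S)\Big\}=\max_{\mathsf X}\Big\{\frac s2r-I(\mathsf X)\Big\}.\tag{9}$$

*The supremum may be restricted to finite-dimensional trial states.*

The proof is the chain of inequalities

$$\limsup_N\psi_N\le\max_{\mathsf X}\le\sup_{\mathsf S}=\sup_{\dim\mathcal K<\infty}\le\liminf_N\psi_N .$$

The first is proved in Appendix B, the middle two in Appendix C, and the last in Appendix D. The properties of the disorder that they use are collected in Appendix A.

For $p=2$, a type is a finite measure $\varrho$ on $[-2,2]$. When $I$ is finite,

$$4I=\int\Big(\frac{d\rho}{d\varrho}-\mu+\beta J\Big)^2d\varrho(J),$$

where $\rho$ is the semicircle law. Optimising at fixed $r$ gives mode variances $[(\mu-\beta J)^2+\text{const}]^{-1/2}$, with a possible atom at the edge. This is the form found in [2].

## III. Description of the phase diagram

### A. Overview

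Define

$$\theta=\frac{4u}{\beta^2}-1,\qquad g(x)=(1-x)(\theta+x^{p-1}),\qquad f_w(x)=x^{p-2}[w-(w+1)x].$$

Let $x_-$ be the largest maximiser of $g$ on $[0,1]$. For $p\ge3$, define $T_*$ by

$$4uT_*^2-1=\max_{[0,1]}f_{w_0}=\frac{(p-2)^{p-2}}{(p-1)^{p-1}}\,\frac{w_0^{p-1}}{(1+w_0)^{p-2}} .$$

If $p\ge3$ and $T\le T_*$, let $x_+$ be the largest root of $f_{w_0}(x)=\theta$ in $(0,1)$. Otherwise put $x_+=x_-$. Finally, set

$$\chi_\pm=[\beta^2g(x_\pm)]^{-1/p}.\tag{10}$$

**Theorem 2.**

*(a) At every temperature, $\chi(0^\pm)=\chi_\pm$. There is a first-order transition at $s=0$ if and only if $p\ge3$ and $T\le T_*$.*

*(b) Let $p\ge3$. There is a constant $c$ such that, for $T$ slightly above $T_*$, $\chi$ jumps at a point $s_c(T)$ with*

$$0<s_c(T)\le c\,(T-T_*)^2 .$$

*The values on either side of the jump tend to $\chi_\pm(T_*)$ as $T\downarrow T_*$.*

*(c) For $p\ge3$ and sufficiently low $T$, $\chi$ also jumps at some $s<0$.*

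For $p=2$, Eq. (10) gives $(4u-\beta^2)^{-1/2}$ when $\beta^2\le2u$ and $\beta/2u$ otherwise, in agreement with [2].

We use one consequence of Theorem 1 repeatedly. By compactness, semicontinuity and (8), $\chi(s^-)$ and $\chi(s^+)$ are the smallest and largest values of $r$ among the maximising types in (9).

### B. Unbiased dynamics ($s=0$)

Call $x\in[0,1)$ *admissible* if both of the following hold:

1. $g(y)<g(x)$ for every $y\in(x,1]$;
2. either $x=0$ or $f_{w_0}(x)\ge\theta$.

**Proposition 3.** *Every type of zero cost has $r=[\beta^2g(x)]^{-1/p}$ for some admissible $x$. Conversely, for each admissible $x$ there is a trial state with this $r$ that satisfies $\beta G(\phi)=(\mu-\Omega)\phi$ and $\gamma=\|G(\phi)\|^2$. In particular, its cost is zero.*

The proof is in Appendix E, where $x$ is identified with $q/r$.

Since $\psi(0)=0$, the maximising types at $s=0$ are those of zero cost. A trial state of zero cost gives $\psi(s)\ge sr/2$ for all $s$. Hence $\chi(0^-)$ and $\chi(0^+)$ are the extreme values of $[\beta^2g(x)]^{-1/p}$ over admissible $x$.

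To find them, note that

$$g'=f_{p-1}-\theta,\tag{11}$$

and that $f_w(x)$ is strictly increasing in $w$ for $0<x<1$.

The point $x_-$ is admissible. Condition 1 holds by definition, and if $x_->0$ then $f_{w_0}(x_-)\ge f_{p-1}(x_-)=\theta$. As $x_-$ maximises $g$, we obtain $\chi(0^-)=\chi_-$.

Suppose $p\ge3$ and $T\le T_*$. The root $x_+$ exists because $f_{w_0}(1)=-1<\theta$. On $[x_+,1)$ we have $g'<f_{w_0}-\theta\le0$, so $x_+$ is admissible. It is the largest admissible point by condition 2. By condition 1, it therefore has the smallest $g$, and $\chi(0^+)=\chi_+$. Moreover $g'(x_+)<0$ and $x_+>0$, so $\chi_+>\chi_-$.

If $p\ge3$ and $T>T_*$, condition 2 leaves only $x=0$. If $p=2$, the two conditions and (11) leave only $x_-$. This proves Theorem 2(a).

### C. Above the onset temperature

At $T=T_*$, condition 2 allows only $0$ and $x_+$. Types of zero cost thus have $r=\chi_-(T_*)$ or $r=\chi_+(T_*)$.

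As $(s,T)\to(0,T_*)$, maximising types have bounded $r$ and vanishing cost. By semicontinuity, their values of $r$ lie in shrinking neighbourhoods of these two numbers.

Take the trial state given by Proposition 3 for $x_+$ at $T_*$. At another temperature its cost is $\frac14(\beta-\beta_*)^2\|G(\phi)\|^2$, with $\beta_*=1/T_*$. Therefore

$$\psi(s)\ge\tfrac s2\chi_+(T_*)-c'(T-T_*)^2 .$$

At $s_1=c(T-T_*)^2$, convexity gives

$$\chi(s_1^-)\ge2\psi(s_1)/s_1\ge\chi_+(T_*)-2c'/c .$$

For large $c$, this places $\chi(s_1^-)$ in the upper neighbourhood. For $T>T_*$, part (a) places $\chi(0^+)$ in the lower one. The monotone function $\chi$ must jump between them at some $s_c\in(0,s_1)$. This proves Theorem 2(b).

### D. Active side at low temperature

In (7), choose

$$Z=-F-\kappa G'(\phi)F,\qquad \kappa^{-1}=p(p-1)E_0r^{p/2-1}.$$

Since $\kappa\|G'(\phi)\|\le1$, we have $-2(F,Z)-\|Z\|^2\ge0$. By (6), $(\mathbf 1,DZ)=\kappa\beta\xi''(r)-\mu$. Thus

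$$I\ge\frac12\Big[\frac{\beta r^{p/2-1}}{pE_0}-4ur^{p-1}\Big].$$

Let $r_1=(\beta/8upE_0)^{2/p}$. The bound shows that $\chi(0^-)>r_1$. It also gives $I\ge c\beta^{2-2/p}$ for $r\in[r_1/2,r_1]$, with $c>0$ independent of $\beta$.

Now take the one-dimensional trial state $\mathcal K=\mathbb R\phi$. It has $\Omega=1/r$, $h=0$ and $\gamma=r^{p-1}$. At $r=r_2=\beta^{-2/p}$, its cost is $O(\beta^{2/p})$.

For $p\ge3$ and large $\beta$, this state has both smaller $r$ and smaller cost than every type with $r\in[r_1/2,r_1]$. No such type can be a maximiser when $s\le0$. The same comparison gives $\limsup_{s\to-\infty}\chi(s)\le r_2$. Hence $\chi$ jumps across $[r_1/2,r_1]$ at some $s<0$, which proves Theorem 2(c).

## IV. Interpretation

The constant $E_0$ is the only global information about the disorder in (9). The proof shows that a typical rare history can be matched in cost by a simple mechanism. Part of the configuration is frozen at an approximate critical point, and the rest is driven by noise filtered through local Hessians.

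The coexisting phases at $s=0$ have a direct meaning. For $p\ge3$, one has $x_->0$ exactly when

$$4uT^2-1\le(p-2)^{p-2}/(p-1)^{p-1},$$

which defines the dynamical temperature $T_d$. Above $T_d$, the active phase is the paramagnet. At and below $T_d$, its parameters are those of the marginal threshold states [6], with $E=\mathcal E(p-1)$. The inactive phase has $E=E_0$, and $T_*$ is the temperature at which these deepest metastable states appear [7,9].

For $p=2$, the threshold and the ground state coincide. This explains the continuous transition of [2]. For $p\ge3$, parts (a) and (b) of Theorem 2 establish, for this model, the coexistence line proposed in [3] up to and slightly beyond $T_*$. The transition in part (c) involves small spin amplitudes and is tied to the soft constraint.

Some questions remain. For $p\ge3$ and $s\ne0$, we have not reduced (9) to a closed expression. We have not found the exponent with which $\chi$ approaches $\chi_-$, and we have only an upper bound on the size of $s_c$. Our proof also uses the homogeneity of $H$, so mixed models need further work.

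## Appendix A: Properties of the landscape

**Lemma 4.** *Almost surely, the following hold as $N\to\infty$.*

*(i) $\limsup\max_{\|x\|=1}|H(x)|/N\le E_0$.*

*(ii) For each $|E|\le E_0$, there are vectors $n_N$ with $\|n_N\|=1$ and $\|\nabla H(n_N)-pEn_N\|\to0$.*

*(iii) For each $j$, uniformly over $x_1,\dots,x_j$ with bounded $\|x_i\|$,*

$$\mathrm{tr}_N\big[\nabla^2H(x_1)\cdots\nabla^2H(x_j)\big]-(\mathbf 1,A(x_1)\cdots A(x_j)\mathbf 1)\to0 .$$

*Here $A$ is constructed from $(\mathbb R^N,\langle\cdot,\cdot\rangle)$.*

*Proof.* For $p=2$, parts (i) and (ii) are standard facts about the Gaussian orthogonal ensemble (GOE). For $p\ge3$, let $\mathcal N(E)$ count the critical points on the sphere with $H/N>E$. We use two published results.

- For $E>0$, $\mathbb E\,\mathcal N(E)=e^{N\Theta(E)+o(N)}$, where $\Theta$ is strictly decreasing and $\Theta(E_0)=0$ [14, Theorem 2.8].
- For $0<E<E_0$, $\mathbb E\,\mathcal N(E)^2=e^{2N\Theta(E)+o(N)}$ [15, Theorem 3].

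The first result, the symmetry $H\to-H$ and the Borel–Cantelli lemma give (i).

For $0<E<E_0$, the second-moment inequality gives a critical point with $H/N\in(E,E+\epsilon]$ with probability at least $e^{-o(N)}$. At such a point $\nabla H=p(H/N)n$. The function $\min_{\|n\|=1}\|\nabla H(n)-pEn\|$ is $O(N^{-1/2})$-Lipschitz in $J$. Gaussian concentration therefore makes it at most $2p\epsilon$, except with exponentially small probability. Symmetry and Lipschitz continuity in $E$ give (ii).

For (iii), first fix the $x_i$. On the orthogonal complement of their span, the Hessians are jointly GOE with covariances $\xi''(\langle x_a,x_b\rangle)$. Voiculescu's theorem [12] gives convergence in probability, uniformly in the Gram matrix. The remaining directions have bounded rank and do not contribute.

On the set of couplings with $\max|H|/N\le E_0+1$, the Hessians have bounded operator norm. Their Hilbert–Schmidt norms are $O(N^{-1/2})$-Lipschitz in $J$, so the normalised trace is $O(N^{-1})$-Lipschitz on this set. Extend it to a Lipschitz function of all couplings. A fixed deviation from its median then has probability at most $e^{-cN^2}$.

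The trace is also uniformly Lipschitz in the $x_i$. A union bound over a net of size $e^{O(N)}$ proves (iii). ∎

By polarisation, (iii) also applies to the multilinear versions of the Hessian, and to $\nabla^3H(x)[y]$. From now on we fix couplings for which the lemma holds.

## Appendix B: Upper bound on the free energy

Let $Y$ be a smooth vector field. Expand $|\nabla f+\frac12fY|^2\ge0$ and integrate by parts in (1). This gives

$$\psi_N(s)\le\sup_\sigma\Big\{\frac s2r-\frac14\big[2\,\mathrm{tr}_N\partial Y-2\langle F,Y\rangle-\|Y\|^2\big]\Big\},\tag{B1}$$

where $\partial Y$ is the Jacobian matrix.

Reading $\phi$ as $\sigma$ and $G$ as $\nabla H$ turns each $Z\in\mathcal A$ into a polynomial vector field. These fields define a type $\mathsf X(\sigma)$, with $E_0$ replaced by $E_0+o(1)$. Their Jacobians obey (6), with the identity in place of $\mathbf 1$ and Hessians in place of $A$. By Lemma 4(iii),

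$$\mathrm{tr}_N\partial Z(\sigma)=(\mathbf 1,DZ)+o(1),\tag{B2}$$

uniformly for bounded $r$.

Put

$$\Lambda_Z(\mathsf X)=\frac s2r-\frac14\big[2(\mathbf 1,DZ)-2(F,Z)-\|Z\|^2\big].$$

Fix a number $\Psi$ larger than the maximum over types in (9). As in (8), the field $Z_0=-\phi$ satisfies $\Lambda_{Z_0}<\Psi$ for all $r\ge\bar r$, provided $\bar r$ is large. This remains true with $E_0+1$ in place of $E_0$.

The open sets $\{\Lambda_Z<\Psi\}$ cover the compact set of types with $r\le\bar r$. Choose a finite subcover, given by $Z_1,\dots,Z_n$. By compactness, it still covers when $E_0$ is increased slightly.

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ below $\Psi$ and to $0$ above $\Psi+\epsilon$. Give $Z_j$ the weight $\vartheta(\Lambda_{Z_j}(\mathsf X(\sigma)))$. For $j\ge1$, multiply this weight by a smooth cutoff that falls from $1$ to $0$ on $\bar r\le r\le\bar r+1$. For large $N$, the weights sum to at least $1$. Normalise them to $\omega_j$, and set

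$$Y=\sum_{j=0}^n\omega_jZ_j .$$

For $r\ge\bar r+1$, this field is $-\sigma$. For $r\le\bar r+1$, each $\omega_j$ is a fixed smooth function of finitely many inner products of trees. Hence $|\nabla\omega_j|=O(N^{-1/2})$, while $|Z_j|=O(N^{1/2})$. Derivatives of the weights contribute only $O(1/N)$ to $\mathrm{tr}_N\partial Y$.

By (B2) and convexity of $\|Y\|^2$, the expression in (B1) is at most

$$\sum_j\omega_j\Lambda_{Z_j}+o(1)\le\Psi+\epsilon+o(1).$$

This proves the upper bound.

## Appendix C: Reduction to finite-dimensional trial states

We will restrict $D$ to closed subspaces $\mathcal K'\subset\mathcal K$. To do this, cut each tensor just before its first factor orthogonal to $\mathrm{Sym}^{p-2}\mathcal K'$, and absorb the remainder into $\ell^2$. This identifies the Fock spaces of $\mathcal K$ and $\mathcal K'$. It preserves $\mathbf 1$, and preserves $L(k)$ for $k\in\mathcal K'$.

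### 1. From a type to a trial state

Suppose $I(\mathsf X)<\infty$. Then $Z\mapsto(\mathbf 1,DZ)$ is bounded in $\|Z\|$. Polarising (6) gives

$$D[G'(Y)Z]=A(Y)DZ+A'(Y)[Z]DY.\tag{C1}$$

Consequently, if $Z\mapsto(v,DZ)$ is bounded, so is

$$Z\mapsto(A(Y)v,DZ)=(v,D[G'(Y)Z])-(v,A'(Y)[Z]DY).$$

The vectors $A(Y_1)\cdots A(Y_j)\mathbf 1$, with $Y_i\in\mathcal A$, span a dense subspace of the Fock sector containing the range of $D$. Thus $D$ is well defined on the image of $\mathcal A$ in $\mathcal K$, and is closable. This argument is modelled on the one for free difference quotients [12].

Denote the closure by $D$, and define $\Omega,m_t,M_t,m,\zeta_t$ as in Sec. II C. Then $D^*\mathbf 1=\Omega\phi$, and

$$I(\mathsf X)=\tfrac14\|\Omega\phi-F\|^2 .\tag{C2}$$

Equations (6) and (C1) extend to $\mathrm{dom}\,D$ by continuity. The first yields

$$-\frac d{dt}h(k_t)=(\Omega k_t,G(k_t))=(Dk_t,A(k_t)Dk_t).\tag{C3}$$

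Put $G_t=G(m_t)$. For $y\in\mathrm{dom}\,D$, Eq. (C1) gives

$$-(\dot G_t,y)=(M_t,D[G'(m_t)y])=(A(m_t)M_t,Dy)+(\zeta_t,y).$$

Therefore

$$DG_t=A(m_t)M_t,\qquad \dot G_t=-\Omega G_t-\zeta_t .\tag{C4}$$

Let $\Pi$ project onto $\mathcal K'=\mathbb Rm\oplus(\ker D)^\perp$. This subspace contains $\phi$, and $\Pi$ commutes with $\Omega$. Restrict $D$ to $\mathcal K'$ and choose $E=h(\hat m)$, so that $|E|\le E_0$. The result is a trial state with the same $r$.

By (C3), its polynomial (2) is the restriction of $h$, with gradient $\Pi G$. By (C4),

$$-\frac d{dt}\|\Pi G_t\|^2=2\|A(m_t)M_t\|^2+2(\Pi\zeta_t,\Pi G_t).$$

Integration gives $\gamma=\|\Pi G(\phi)\|^2$. Hence

$$W=\tfrac14\|\Pi(\Omega\phi-F)\|^2\le I(\mathsf X).$$

### 2. Finite-dimensional approximation

Take any trial state. Choose increasing finite-dimensional subspaces $\mathcal K_n\subset\mathrm{dom}\,D$ that contain $\phi$ and $m$, with union dense in the graph norm. Restricting $D$ gives trial states with the same $r,m,E$. We show that their costs converge to $W$.

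Let $\Pi_n$ project onto $\mathcal K_n$. Then $\Omega_n\phi=\Pi_n\Omega\phi\to\Omega\phi$. Also, $(1+\Omega_n)^{-1}\Pi_nk$ is the graph-norm projection of $(1+\Omega)^{-1}k$ onto $\mathcal K_n$. The resolvents therefore converge strongly, and so do the semigroups.

Suppose $k^n\in\mathcal K_n$ tends to $k$, and write $k^n_t=e^{-t\Omega_n}k^n$. By (5), $Dk^n_t$ is bounded in $L^2(dt;\mathcal F)$. Testing against $\mathrm{dom}\,D^*$ shows that it converges weakly to $Dk_t$. Equation (5) also gives convergence of the norms, so the convergence is strong.

It follows from (2) that $h_n(k^n)\to h(k)$, with uniformly bounded polynomials $h_n$. By polarisation, $G_n(k^n)\to G(k)$ weakly and boundedly. Taking $k^n=\phi$, we also obtain

$$A(m^n_t)M^n_t\to A(m_t)M_t\ \text{ in }L^2(dt),\qquad \zeta^n_t\to\zeta_t\ \text{ in }L^1(dt).$$

Finally, $G_n(m)=G(m)=pEq^{(p-1)/2}\hat m$. Every term of (3) and (4) therefore converges: wherever a weakly convergent factor occurs, it is paired with a strongly convergent one.

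## Appendix D: Lower bound on the free energy

Fix a finite-dimensional trial state. Project $D$ onto tensors of bounded length and finitely many coordinates of $\ell^2$. This preserves $D\phi=\mathbf 1$. For a sufficiently large truncation it also preserves the kernel, and it changes $W$ arbitrarily little. We may therefore assume that

$$Dk=\sum_{j=1}^dP_j(k)\mathbf 1_j .$$

Here $P_j(k)$ is linear in $k$. It is a noncommutative polynomial in the operators $A$ associated with a basis of $\mathrm{Sym}^{p-2}\mathcal K$.

This representation is unique, since the map from such polynomials to tensors is triangular in the degree. In particular, $P_j(\phi)=\delta_{j1}$ identically.

### 1. A controlled dynamics

Choose an orthonormal eigenbasis $e_a$ of $\Omega$, with eigenvalues $\lambda_a$. Let $\lambda$ be the smallest positive eigenvalue.

For a linear map $V:\mathcal K\to\mathbb R^N$, let $\bar V$ be obtained by projecting each $Ve_a$ onto the ball $\|x\|\le2$. Define matrices $P_j(k;V)$ by substituting $\nabla^2H(\bar Vy)$ for $A(y)$, extended linearly in $y^{\otimes(p-2)}$. With independent Brownian motions $B^j$, solve

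$$d(V_tk)=-V_t\Omega k\,dt+\sqrt2\sum_jP_j(k;V_t)\,dB^j .\tag{D1}$$

Initially, the vectors $V_0e_a$ with $\lambda_a>0$ are independent standard Gaussians. If $m\ne0$, set $V_0\hat m=n_N$, using Lemma 4(ii).

The noise matrices have uniformly bounded operator norms. All moments of $\|V_te_a\|$ are therefore bounded uniformly in $N$ and $t$. The martingale terms in the normalised polynomial observables below have variance $O(1/N)$ on bounded time intervals.

The configuration $\sigma_t=V_t\phi$ obeys

$$d\sigma_t=(-F(\sigma_t)+b_t)\,dt+\sqrt2\,dB^1,\qquad b_t=F(\sigma_t)-V_t\Omega\phi .\tag{D2}$$

### 2. Its limiting observables

The drift of $Q_{ab}=\langle Ve_a,Ve_b\rangle$ is

$$-(\lambda_a+\lambda_b)Q_{ab}+2\sum_j\mathrm{tr}_N\big[P_j(e_a;V)P_j(e_b;V)^{\mathsf T}\big].$$

While the cutoff is inactive, Lemma 4(iii) makes this a polynomial in $Q$, up to a uniform $o(1)$. At $Q=\mathrm{Id}$, the sum of traces tends to $(De_a,De_b)=\lambda_a\delta_{ab}$, so this polynomial vanishes. Since $Q(0)\to\mathrm{Id}$, Grönwall's inequality gives $Q(t)\to\mathrm{Id}$ in probability, uniformly on bounded intervals.

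In the following estimates, $N\to\infty$ is taken first and errors are measured in $L^1$. The implied constants do not depend on $t$.

For fixed $t$ and $k$, the process $Y_v=V_vk_{t-v}$, $0\le v\le t$, is a martingale. By Itô's formula and Lemma 4(iii), the drift of $H(Y_v)/N$ tends to

$$(Dk_{t-v},A(k_{t-v})Dk_{t-v}).$$

Its initial value is $E(k,\hat m)^p+O(e^{-\lambda t})$. Thus $H(V_tk)/N=h(k)+O(e^{-\lambda t})$. Polarisation gives

$$\langle V_ty,\nabla H(V_tk)\rangle=(y,G(k))+O(e^{-\lambda t}).\tag{D3}$$

Next take $k=\phi$ and apply Itô's formula to $\|\nabla H(Y_v)\|^2$, using

$$\nabla^2|\nabla H|^2=2(\nabla^2H)^2+2\nabla^3H[\nabla H].$$

The first term contributes $2\|A(m_{t-v})M_{t-v}\|^2$ to the limiting drift.

For the second term, evaluate the trace by Lemma 4(iii). The vector $\nabla H(Y_v)$ enters only through its inner products with the range of $V_v$, because every other matrix in the trace is built from that range. By (D3), the contribution is

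$$2(\zeta_{t-v},G(m_{t-v}))+O\big(e^{-\lambda v}e^{-2\lambda(t-v)}\big).$$

The initial value is $\|G(m)\|^2+O(e^{-\lambda t})$, by Lemma 4(ii). Hence

$$\|\nabla H(\sigma_t)\|^2=\gamma+O(e^{-\lambda t}).$$

Together with (D2) and (D3), this yields $\|\sigma_t\|^2\to r$ and

$$\|b_t\|^2=4W+O(e^{-\lambda t}).\tag{D4}$$

### 3. The entropy inequality

The initial configuration is Gaussian, with mean $\sqrt q\,n_N$ and variance $r-q>0$ per coordinate. Its relative entropy with respect to $\pi$ is at most $cN$. By Girsanov's theorem, the relative entropy of the path (D2) with respect to the stationary dynamics is at most

$$cN+\tfrac14\,\mathbb E\int_0^t|b_v|^2dv .$$

For the stationary dynamics, the spectral theorem gives $\mathbb E e^{-sK}\le e^{Nt\psi_N(s)}$. The Gibbs variational inequality therefore implies

$$\psi_N(s)\ge\frac1t\,\mathbb E\int_0^t\Big(\frac s2\|\sigma_v\|^2-\frac14\|b_v\|^2\Big)dv-\frac ct .$$

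Let $N\to\infty$ and then $t\to\infty$. By (D4), $\liminf\psi_N(s)\ge sr/2-W$. This completes the proof of Theorem 1.

## Appendix E: States of zero cost

Write $C(t)=(\phi,m_t)$, $R=-C'$ and $\Sigma=\xi''(C)R$, and let $*$ denote convolution on $[0,t]$. Then

$$(m_t,m_v)=C(t+v),\qquad (M_t,M_v)=R(t+v),\qquad (\mathbf 1,M_t)=R(t).$$

### 1. An identity

Define

$$O_t=\int_0^te^{-(t-t')\Omega}\zeta_{t'}\,dt',\qquad \eta_t=M_t-R(t)\mathbf 1-\beta\int_0^tR(t-v)L(m_v)M_v\,dv .$$

If $\eta=0$, the relations for $L$ give

$$L(m_t)^*M_t=\beta\int_0^tR(t-v)\,\xi''(C(t+v))\,M_v\,dv,\tag{E1}$$

$$\zeta_t=2\beta\int_0^tR(t-v)\,\xi'''(C(t+v))\,R(t+v)\,m_v\,dv .$$

Insert the second expression into $O_t$ and change variables to $t'-v$ and $t'+v$. The integral over $t'+v$ is exact, giving

$$O_t=\beta\int_0^tR(t-v)\big[\xi''(C(t-v))-\xi''(C(t+v))\big]m_v\,dv .$$

For general $\eta$, the first two formulas have errors $O(\|\eta_t\|)$. Since $\|De^{-t\Omega}\|\le t^{-1/2}$, on every bounded time interval we obtain

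$$L(m_t)^*M_t+DO_t=\beta(\Sigma*M)_t+O\Big(\sup_{v\le t}\|\eta_v\|\Big).\tag{E2}$$

### 2. Necessary conditions

Let $I(\mathsf X)=0$. By (C2), $\Omega\phi=F$. This vector belongs to $\mathrm{dom}\,D$, so $M_t$ is continuously differentiable. Solving (C4) gives

$$\beta G(m_t)=\mu m_t+\dot m_t-\beta O_t .\tag{E3}$$

Put

$$\varepsilon_t=\dot M_t+\mu M_t-\beta L(m_t)M_t-\beta^2(\Sigma*M)_t .$$

Applying $D$ to (E3) and using (E2) gives $\|\varepsilon_t\|\le c\sup_{v\le t}\|\eta_v\|$.

For the reverse estimate, let $\tilde R$ solve $\tilde R'=-\mu\tilde R+\beta^2\Sigma*\tilde R$ with $\tilde R(0)=1$. Variation of constants gives

$$M=\tilde R\,\mathbf 1+\tilde R*\big(\beta L(m_\cdot)M+\varepsilon\big).$$

Its component along $\mathbf 1$ is $R=\tilde R+\tilde R*(\mathbf 1,\varepsilon)$. Hence $\|\eta_t\|\le c\int_0^t\|\varepsilon_v\|dv$. Grönwall's inequality now gives $\eta=\varepsilon=0$, and therefore

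$$R'=-\mu R+\beta^2\Sigma*R .\tag{E4}$$

Integrating, we obtain the mode-coupling equation

$$R(t)=1-[\mu-\beta^2\xi'(r)](r-C(t))-\beta^2(\xi'(C)*R)(t).\tag{E5}$$

By the spectral theorem, $R>0$, $R(t)\to0$ and $C(t)\downarrow q$. Letting $t\to\infty$ in (E5) gives

$$\beta^2r^pg(x)=1,\qquad x=q/r.\tag{E6}$$

At finite $t$, put $y=C(t)/r$ and use $\xi'(C(v))\ge\xi'(C(t))$ for $v\le t$. Equation (E5) gives

$$0<R(t)\le1-\beta^2r^pg(y).$$

As $y$ ranges over $(x,1]$, this proves condition 1 of admissibility.

Next, (C3) and (E1) yield

$$h(\phi)-h(m)=2\beta\int_0^\infty\!\!\int_0^tR(t-v)\Sigma(t+v)\,dv\,dt=\beta\big[\xi(r)-\xi(q)-\xi'(q)(r-q)\big].$$

Also, $1=(\phi,\Omega\phi)=\mu r-p\beta h(\phi)$. If $q>0$, eliminate $h(\phi)$ and $\mu$ using these relations and (E6). With $E=h(\hat m)$, the result is

$$E=\mathcal E(w),\qquad w^{-1}=\beta^2q^{p-2}(r-q)^2,\qquad f_w(x)=\theta .\tag{E7}$$

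Condition 1 implies $g'(x)\le0$, which by (11) means $w\ge p-1$. On this range $\mathcal E$ is increasing. Thus $E\le E_0$ is equivalent to $w\le w_0$, and hence to $f_{w_0}(x)\ge\theta$. This is condition 2.

### 3. Construction

Let $x$ be admissible. Define $r$ by (E6), and set $q=rx$.

We use the theorem of Götze and Sjögren [16]. If $\tau>0$ and $\Phi$ is a polynomial with nonnegative coefficients, then

$$\tau\dot\varphi+\varphi+\Phi(\varphi)*\dot\varphi=0,\qquad\varphi(0)=1,$$

has a unique solution on $[0,\infty)$, and this solution is completely monotone. Take

$$\tau=r-q,\qquad \Phi(z)=\beta^2\tau\,[\xi'(q+\tau z)-\xi'(q)].$$

Then $C=q+\tau\varphi$ solves (E5). Its limit is at least $q$ and satisfies (E6), so it equals $q$ by condition 1. Repeated differentiation of (E5) shows that $C$ is smooth up to $t=0$ and that (E4) holds.

We can therefore write $C(t)=\int e^{-\lambda t}d\varrho(\lambda)$, where $\varrho$ has finite moments of all orders. Let $\mathcal K=L^2(\varrho)$, let $\Omega$ be multiplication by $\lambda$, and let $\phi=1$. Define $M_t$ as the solution of the linear Volterra equation $\eta=0$.

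The kernel $\Gamma(t,t')=(M_t,M_{t'})$ solves

$$\Gamma(t,t')=R(t)R(t')+\beta^2\int_0^t\!\!\int_0^{t'}R(t-v)R(t'-v')\,\xi''(C(v+v'))\,\Gamma(v,v')\,dv'\,dv .$$

So does $R(t+t')$: split the convolution in (E4) at $t'$ and apply variation of constants. Uniqueness for this Volterra equation gives $\Gamma(t,t')=R(t+t')$.

The span of the $m_t$ is dense and invariant under the semigroup, so it is a core for $\Omega^{1/2}$. Thus $Dm_t=M_t$ extends to a closed operator with $D^*D=\Omega$, $D\phi=\mathbf 1$ and $\ker D=\mathbb Rm$.

It remains to choose $E$ and evaluate the cost. Set

$$\tilde G_t=\beta^{-1}(\mu m_t+\dot m_t)-O_t .$$

Equation (E4) and $\eta=0$ imply $\varepsilon=0$. Together with (E2), this shows that $\tilde G$ satisfies both relations in (C4). Since $\zeta\in L^1(dt)$, $\tilde G_t$ converges to a vector $\tilde G_\infty\in\mathbb Rm$. For any $y$,

$$-\frac d{dv}(y_v,\tilde G_{t+v})=2(Dy_v,A(m_{t+v})M_{t+v})+(y_v,\zeta_{t+v}).$$

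The right side is the derivative of the integrand in (2), at $k=m_t$ in the direction $y$. Integrating over $v$ gives

$$G(m_t)-\tilde G_t=G(m)-\tilde G_\infty .$$

If $q=0$, the right side vanishes. Otherwise, choose $E$ so that it vanishes. Then $G(m_t)=\tilde G_t$, and in particular $\beta G(\phi)=(\mu-\Omega)\phi$. Integrating $\frac d{dt}\|\tilde G_t\|^2$ with (C4) gives $\gamma=\|G(\phi)\|^2$.

When $q>0$, the calculation leading to (E7) applies unchanged, and admissibility gives $0<E\le E_0$. We have therefore constructed a trial state with all the properties in Proposition 3. ∎
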